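\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\renewcommand{\theequation}{\thesection-\arabic{equation}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\td}{\tilde}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ad}{ad}

\title{\bf Canonical isospectral coordinates for untwisted meromorphic connections: the general reductive case}
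\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study isomonodromic deformations of rational connections with values in an arbitrary complex reductive Lie algebra. We allow any number of untwisted poles of any order and make no genericity assumption on the irregular types. We construct explicit canonical coordinates in which the Hamiltonians are the spectral invariants of the Lax matrix. They are read off from Stokes matrices over the ring $\C[\eta]/(\eta^m)$ and are given by finitely many iterated integrals. This answers in every rank a question of Bertola, Harnad and Hurtubise, which Marchal and Alameddine treated for $\mathfrak{sl}_2(\C)$. We also determine exactly when the dependence on the times can be made algebraic. For generic $\mathfrak{sl}_d(\C)$ connections, this happens if and only if $d=2$ or all poles have order at most $3$. For $\mathfrak{sl}_2(\C)$ we give closed formulas.
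\end{abstract}

\tableofcontents

\section{Introduction}

The isomonodromy equations of Jimbo, Miwa and Ueno \cite{JMU} express the variation of a rational Lax matrix $L(\lambda)$ as $\partial_\lambda A+[A,L]$. The commutator is the Hamiltonian vector field of a spectral invariant of $L$. These invariants therefore become the isomonodromic Hamiltonians as soon as $L$ is written in Darboux coordinates for which its explicit time derivative satisfies the ``isospectral condition''
\begin{equation}\label{Condition}
\delta L(\lambda)=\partial_\lambda A(\lambda).
\end{equation}
For simple poles it is enough to keep the residues fixed. For irregular poles, \eqref{Condition} is a system of non-linear differential equations. It defines an Ehresmann connection over the space of times, called the Birkhoff connection. Yamakawa \cite{Yam17} and Bertola, Harnad and Hurtubise \cite{BHH} proved that it is flat and compatible with the Poisson structure when the leading coefficients have distinct eigenvalues. Yamakawa also proved completeness, and treated reductive groups and non-generic irregular types in \cite{Yam19}. Coordinates satisfying \eqref{Condition} are thus known to exist. The question left open in \cite{BHH} is to find them.

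\medskip

Several partial answers are available. Mazzocco and Mo \cite{MM} dealt with the Painlev\'e $2$ hierarchy. Gaiur, Mazzocco and Rubtsov \cite{GMR} introduced the times through automorphisms of Takiff algebras, which amount to changes of the local coordinate. Their construction works in any rank, but it reaches all the times of \cite{JMU} only in rank $2$. For $\mathfrak{sl}_2(\C)$ with arbitrary poles, Marchal and Alameddine \cite[Theorems 5.3--5.5]{MA} reduced \eqref{Condition} to triangular linear differential systems, which they solved recursively. Their coordinates are not canonical in general. They left open a closed form for the solutions, as well as the extension to $\mathfrak{sl}_d(\C)$ with $d\geq3$. The twisted rank $2$ case of the Painlev\'e $1$ hierarchy was then treated in \cite{Ala}. In higher rank, algebraic Darboux coordinates are known for each fixed value of the times, see for instance \cite{HY,Sun}, but they are not designed to satisfy \eqref{Condition}.

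\medskip

The first purpose of this article is to solve the problem for all untwisted connections. Theorem \ref{MainTheo} provides \textbf{explicit canonical isospectral coordinates for every reductive Lie algebra, every pole structure and all the times}, including non-generic irregular types. The starting point is that, at a pole of order $m+1$, condition \eqref{Condition} is itself an isomonodromy equation over the ring $\C[\eta]/(\eta^m)$. Its Stokes matrices are therefore first integrals. Since $\eta$ is nilpotent, they are polynomial in the coefficients of $L$ and can be computed by a finite recursion.

The second purpose is to decide whether the integrals in this recursion can be avoided. Theorem \ref{TheoCriterion} gives a necessary and sufficient condition on the irregular types for the existence of isospectral coordinates that are algebraic in the times. When it fails, as it does for a generic pole of order $4$ in rank $3$, even elementary functions do not suffice. In particular, no algebraic formula can extend the results of \cite{MA} to higher rank. For $\mathfrak{sl}_2(\C)$ the condition always holds, and Section \ref{SectionSl2} gives the closed forms that were missing in \cite{MA}.

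\medskip

Several of our tools come from earlier work. The separation of the residue from the irregular part and the symplectic nature of Stokes data are due to Boalch \cite{Boalch01}. Our descent through a chain of Levi subalgebras is modelled on his fission construction \cite{Boalch14}. Appendix \ref{AppSymp} adapts the contour integral computations of \cite{Woodhouse,Krichever}, see also \cite{BT}. Expansions of Stokes data in iterated integrals were obtained for double poles by Bridgeland and Toledano Laredo \cite{BTL}. To our knowledge, the use of truncated Stokes data to integrate the Birkhoff connection is new, and so is Theorem \ref{TheoCriterion}. Our proofs do not rely on the existence results of \cite{Yam17,Yam19,BHH}. Twisted poles are not treated here.

\section{Meromorphic connections, irregular times and spectral invariants}

\subsection{Irregular types and irregular times}

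Let $G$ be a connected complex reductive group, realized as a group of matrices. Let $\g$ be its Lie algebra, $\ft$ a Cartan subalgebra and $\langle\cdot,\cdot\rangle$ a non-degenerate invariant symmetric form. We choose root vectors with $\langle e_\alpha,e_{-\alpha}\rangle=1$, and $Y_\alpha$ denotes the coefficient of $e_\alpha$ in $Y\in\g$. If $\h\supset\ft$ is a Levi subalgebra, $Y^{\h}$ is the first component of $Y$ in $\g=\h\oplus\h^\perp$.

For a Laurent series $f$ in $\zeta^{-1}$, we write $[\zeta^k]f$ for the coefficient of $\zeta^k$ and $[f]_{\geq k}$ for the sum of the terms of degree at least $k$. We set $\res f:=\Res_{\zeta\to\infty}f\,d\zeta=-[\zeta^{-1}]f$.

\begin{definition}[Irregular types]
An untwisted irregular type is a polynomial
\begin{equation}
Q(\zeta)=\sum_{k=1}^m T_k\frac{\zeta^k}{k},\qquad T_k\in\ft .
\end{equation}
For a root $\alpha$, let $m_\alpha$ be the degree of $\alpha(Q)$, with $m_\alpha=0$ if $\alpha(Q)=0$. The irregular times are the $T_k$. They vary freely, subject to keeping all the $m_\alpha$ fixed. We say that $Q$ is generic if $T_m$ is regular.
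\end{definition}

Let $H_k$ be the centralizer of $T_{k+1},\dots,T_m$ in $G$. It is a connected Levi subgroup, with Lie algebra $\h_k=\ft\oplus\bigoplus_{m_\alpha\leq k}\C e_\alpha$. The chain
\begin{equation}
\g=\h_m\supset\h_{m-1}\supset\dots\supset\h_0\supset\ft
\end{equation}
does not depend on the times, and $T_k$ ranges over an open subset of the center of $\h_{k-1}$.

Let $G_-:=\exp(\zeta^{-1}\g[[\zeta^{-1}]])$. The space of irregular parts of type $Q$ is the coadjoint orbit
\begin{equation}
\cO_\g(Q):=\left\{\ell(\zeta)=[bQ'b^{-1}]_{\geq0}\,,\ b\in G_-\right\},
\end{equation}
with its Kirillov--Kostant--Souriau form
\begin{equation}\label{LocalForm}
\omega_\g=\dd\res\langle Q',b^{-1}\dd b\rangle=\tfrac12\res\langle\dd\ell\wedge\dd b\,b^{-1}\rangle .
\end{equation}
Throughout the article, $\dd$ is the exterior derivative at fixed times and fixed spectral parameter.

\subsection{Lax matrices and symplectic structure}

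Let $\mathcal R=\{\infty,X_1,\dots,X_n\}$ be the set of poles. Put $\zeta_\infty=\lambda$ and $\zeta_{X_s}=(\lambda-X_s)^{-1}$. Each $p\in\mathcal R$ carries an irregular type $Q_p(\zeta_p)$, possibly zero, with its own integer $m$ and its own groups $H_k$. We omit the index $p$ when a single pole is considered. At each finite pole we also fix an adjoint $H_0$-orbit $\mathcal C_s\subset\h_0$, which encodes the formal monodromy, and a point $\Theta_s\in\mathcal C_s$. As in \cite{MA}, $[\cdot]_{X_s,-}$ is the singular part at $X_s$ and $[\cdot]_{\infty,+}$ is the polynomial part.

\begin{definition}[Space of Lax matrices]
Let $\mathbb B$ be the space of times $\mathbf t$, consisting of all the irregular times and of the distinct points $X_s$. The phase space $\mathcal M_{\mathbf t}$ is the set of matrices $L=L_\infty+\sum_sL_s$ with $L_\infty\in\cO_\g(Q_\infty)$ and
\begin{equation}
L_s=\left[g_s\left(\partial_\lambda Q_{X_s}+\frac{\Theta_s}{\lambda-X_s}\right)g_s^{-1}\right]_{X_s,-},\qquad g_s\in G[[\lambda-X_s]].
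\end{equation}
It is a product of coadjoint orbits. Its symplectic form $\omega$ is the sum of \eqref{LocalForm} at infinity and of the forms
\begin{equation}\label{FiniteForm}
\omega_s=\dd\Res_{\lambda\to X_s}\left\langle\partial_\lambda Q_{X_s}+\frac{\Theta_s}{\lambda-X_s},\,g_s^{-1}\dd g_s\right\rangle d\lambda .
\end{equation}
\end{definition}

The form $L\,d\lambda$ has a pole of order at most $m+1$ at $p$. If $\delta$ is a tangent vector to $\mathbb B$, we write $\delta Q:=\sum_k\delta T_k\,\zeta^k/k$. We shall need the following standard facts.

\begin{lemma}\label{LemmaBasic}
\begin{enumerate}
\item[(i)] For $m\geq1$, we have $\cO_\g(Q)\cap\h_{m-1}[\zeta]=\cO_{\h_{m-1}}(Q)$.
\item[(ii)] If $c\in G$ and $c\,\cO_\g(Q)c^{-1}$ meets $\cO_\g(Q)$, then $c\in H_0$.
\item[(iii)] For $\ell=[bQ'b^{-1}]_{\geq0}$, the following quantities do not depend on the choice of $b$:
\begin{equation}\label{DefaJ}
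a:=[b\,\delta Q\,b^{-1}]_{\geq1},\qquad J:=(\res\, bQ'b^{-1})^{\h_0}.
\end{equation}
\item[(iv)] Let $L\in\mathcal M_{\mathbf t}$ and $p\in\mathcal R$. There is $\hat g_p\in G[[\zeta_p^{-1}]]$, with $\hat g_\infty\in G_-$, such that $\Lambda_p:=\hat g_p^{-1}L\hat g_p$ takes values in $\h_0$ and $(\Lambda_p-\partial_\lambda Q_p)d\lambda$ has at most a simple pole at $p$. It is unique up to right multiplication by $H_0[[\zeta_p^{-1}]]$, and locally it can be chosen holomorphic in $L$.
\end{enumerate}
\end{lemma}

\begin{proof}See Appendix \ref{AppBasic}.\end{proof}

\subsection{Isomonodromic deformations and the isospectral condition}

For a tangent vector $\delta$ to $\mathbb B$, define
\begin{equation}
\begin{gathered}
M_\infty:=\hat g_\infty\,\delta Q_\infty\,\hat g_\infty^{-1},\qquad M_{X_s}:=\hat g_{X_s}\,\delta Q_{X_s}\,\hat g_{X_s}^{-1}-\delta X_s\,L,\\
A_\delta:=[M_\infty]_{\infty,+}+\sum_{s=1}^n[M_{X_s}]_{X_s,-}.
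\end{gathered}
\end{equation}
Let $\mathcal L_\delta$ be the total derivative in the direction $\delta$. The isomonodromy equations are
\begin{equation}\label{Isomono}
\mathcal L_\delta[L]=\partial_\lambda A_\delta+[A_\delta,L].
\end{equation}

\begin{definition}[Spectral invariants and isospectral coordinates]
The spectral invariant attached to $\delta$ is
\begin{equation}\label{DefI}
I_\delta:=-\sum_{p\in\mathcal R}\Res_{\lambda\to p}\langle\delta Q_p,\Lambda_p\rangle d\lambda+\frac12\sum_{s=1}^n\delta X_s\Res_{\lambda\to X_s}\langle L,L\rangle d\lambda .
\end{equation}
Local coordinates on $\mathcal M_{\mathbf t}$, depending holomorphically on $\mathbf t$, are called isospectral if
\begin{equation}\label{IsoCondition}
\delta L=\partial_\lambda A_\delta\qquad\text{for all }\delta,
\end{equation}
where $\delta L$ is the derivative at fixed $\lambda$ and fixed values of the coordinates.
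\end{definition}

For generic poles in $\mathfrak{sl}_d(\C)$, $\Lambda_p$ is the diagonal matrix of eigenvalues of $L$. The $I_\delta$ are then the invariants of \cite{BHH,MA}, up to the normalization of the times and of the invariant form. The main step will be to solve, for a family $\ell\in\cO_\g(Q)$, the \emph{local isospectral condition}
\begin{equation}\label{LocalIso}
\delta\ell=\partial_\zeta a .
\end{equation}

\section{Truncated Stokes data at an irregular pole}\label{SectionStokes}

In this section we consider one irregular type with $m\geq2$. We set $T=T_m$, $\h=\h_{m-1}$ and $H=H_{m-1}$.

\subsection{The isospectral condition as a zero curvature equation}

We introduce a variable $\mu$ and a parameter $\eta$. Unless stated otherwise, \textbf{all series in $\eta$ are taken modulo $\eta^m$}. Define the polynomials
\begin{equation}
\ell^\eta(\mu):=\eta^{m-1}\ell(\mu/\eta),\qquad a^\eta(\mu):=\eta^m a(\mu/\eta).
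\end{equation}

\begin{lemma}\label{LemmaKey}
For $\ell\in\cO_\g(Q)$, we have $[\ell,a]=O(\zeta^{m-1})$ and $[\ell^\eta,a^\eta]=0$. Consequently, \eqref{LocalIso} is equivalent to
\begin{equation}\label{ZeroCurv}
\delta\ell^\eta-\partial_\mu a^\eta+[\ell^\eta,a^\eta]=0 .
\end{equation}
\end{lemma}

\begin{proof}
We have $\ell=bQ'b^{-1}+O(\zeta^{-1})$, $a=b\,\delta Q\,b^{-1}+O(1)$ and $[Q',\delta Q]=0$. Thus $[\ell,a]$ has degree at most $m-1$, and $\eta^{2m-1}[\ell,a](\mu/\eta)$ is divisible by $\eta^m$. Finally, $\delta\ell^\eta-\partial_\mu a^\eta=\eta^{m-1}(\delta\ell-\partial_\zeta a)(\mu/\eta)$ has degree less than $m$ in $\eta$, so the truncation loses no information.
\end{proof}

\subsection{Sectorial gauge transformations}

Choose an angle $\phi$ such that $\operatorname{Re}(\alpha(T)e^{\ii m\phi})\neq0$ whenever $m_\alpha=m$. Write $\h^\perp=\fn^+\oplus\fn^-$, where $\fn^+$ (resp. $\fn^-$) is spanned by the $e_\alpha$ for which this real part is negative (resp. positive). Both spaces are stable under $H$. We let $T$ vary in the convex open subset $\mathcal U$ of the center of $\h$ on which these signs are unchanged. It is convenient to work on the larger space
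\begin{equation}
\mathcal P_\g:=\Big\{\ell=T\zeta^{m-1}+\sum_{k=1}^{m-1}\ell_k\zeta^{m-1-k}\,,\ T\in\mathcal U,\ \ell_k\in\g\Big\},
\end{equation}
where $\ell_k$ is given the weight $k$. The space $\mathcal P_\h$ is defined in the same way with $\ell_k\in\h$.

For $j\in\mathbb Z/2m\mathbb Z$, let $R_j$ be the ray $\arg\mu=\phi+j\pi/m$, and let $\Sigma_j$ be the closed sector between $R_{j-1}$ and $R_j$. Let $\cA_j^d$ be the space of entire functions of $\mu$ that have, as $\mu\to\infty$ in $\Sigma_j$, an asymptotic expansion in $\mu^d\C[[\mu^{-m}]]$ which may be differentiated termwise any number of times. Dependence on parameters is always holomorphic, with locally uniform expansions. By Cauchy's estimates, derivatives in the parameters preserve $\cA_j^d$. Note that
\begin{equation}\label{Rules}
\cA_j^d\cA_j^{d'}\subset\cA_j^{d+d'},\qquad\partial_\mu\cA_j^d\subset\cA_j^{d-1},\qquad\cA_j^{d-m}\subset\cA_j^d .
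\end{equation}
For an eigenvalue $\kappa$ of $\ad T$, define
\begin{equation}\label{DefInt}
\mathcal J_{j,\kappa}[f](\mu):=-\int_\mu^\infty e^{\kappa(\mu^m-\nu^m)/m}f(\nu)\,d\nu .
\end{equation}
The path tends to infinity along the boundary ray of $\Sigma_j$ on which $\operatorname{Re}(\kappa\nu^m)>0$, or along either boundary ray if $\kappa=0$. On $\g$-valued functions, $\mathcal J_j$ acts as $\mathcal J_{j,\kappa}$ on the $\kappa$-eigenspace of $\ad T$.

\begin{proposition}[Sectorial gauge transformations]\label{PropGauge}
Let $\ell\in\mathcal P_\g$. For each $j$ there is a unique pair formed by $\td\ell\in\mathcal P_\h$ and $F_j=\exp\big(\sum_{k=1}^{m-1}\eta^k\Phi_{j,k}\big)$, with $\Phi_{j,k}\in\g\otimes\cA_j^{-k}$, such that
\begin{equation}\label{Gauge}
\td\ell^{\,\eta}=F_j^{-1}\ell^\eta F_j-F_j^{-1}\partial_\mu F_j .
\end{equation}
The leading coefficient of $\td\ell$ is $T$. With $F_{<k}:=\exp\big(\sum_{i<k}\eta^i\Phi_{j,i}\big)$, we have for $k=1,\dots,m-1$:
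\begin{equation}\label{Recursion}
\begin{aligned}
W_k&:=[\eta^k]\left(F_{<k}^{-1}\ell^\eta F_{<k}-F_{<k}^{-1}\partial_\mu F_{<k}\right),\\
\td\ell_k&=\lim_{\mu\to\infty,\ \mu\in\Sigma_j}\mu^{k+1-m}W_k^{\h},\qquad\quad
\Phi_{j,k}=\mathcal J_j\big[W_k-\td\ell_k\mu^{m-1-k}\big].
\end{aligned}
\end{equation}
Both $\td\ell_k$ and $\Phi_{j,k}$ are homogeneous polynomials of weight $k$ in $\ell_1,\dots,\ell_k$. The polynomial $\td\ell$ and the coefficients of the expansion $\hat F$ of $F_j$ are independent of $j$ and rational in $T$. Finally, the matrices $U_j(\eta):=F_j|_{\mu=0}$ satisfy
\begin{equation}\label{Symmetry}
U_{j+2}(\eta)=U_j(\varepsilon^{-1}\eta),\qquad\varepsilon:=e^{2\pi\ii/m},
\end{equation}
and the coefficients of $\log(U_0^{-1}U_1)$ and $\log(U_1^{-1}U_2)$ lie in $\fn^+$ and $\fn^-$ respectively.
\end{proposition}

\begin{proof}See Appendix \ref{AppGauge}.\end{proof}

\subsection{Stokes coordinates and decoupling of the leading order}

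\begin{definition}[Stokes coordinates]\label{DefStokes}
We set $\sigma^+:=\log(U_0^{-1}U_1)$ and $\sigma^-:=\log(U_1^{-1}U_2)$. The Stokes coordinates $\sigma_{k,\alpha}$ are defined by
\begin{equation}
\sigma:=\sigma^++\sigma^-=\sum_{k=1}^{m-1}\ \sum_{m_\alpha=m}\sigma_{k,\alpha}\,\eta^ke_\alpha .
\end{equation}
\end{definition}

Thus $\sigma_{k,\alpha}$ is a polynomial of weight $k$ in $\ell_1,\dots,\ell_k$. Its coefficients depend only on $T$, through iterates of the integrals \eqref{DefInt}. By \eqref{Symmetry},
\begin{equation}\label{Difference}
U_0(\varepsilon^{-1}\eta)=U_0(\eta)\,e^{\sigma^+}e^{\sigma^-},\qquad U_1=U_0e^{\sigma^+},\qquad U_2=U_1e^{\sigma^-}.
\end{equation}
Since $U_0(0)=1$ and $\varepsilon^{-k}\neq1$ for $0<k<m$, these relations determine $U_0,U_1,U_2$ order by order, as polynomials in $\sigma$ with constant coefficients. Hence
\begin{equation}\label{DefVarpi}
\varpi:=\frac{m}{4\pi\ii}\,[\eta^m]\left\langle\left(\dd U_2\,U_2^{-1}-\dd U_0\,U_0^{-1}\right)\wedge\dd U_1\,U_1^{-1}\right\rangle
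\end{equation}
is a polynomial two-form in $\sigma$ that \textbf{does not involve the times}. The coefficient of $\eta^m$ is well defined because both factors are divisible by $\eta$. The form $\varpi$ is $H$-invariant, and it is homogeneous of weight $m$ when $\sigma_{k,\alpha}$ has weight $k$.

\begin{theorem}[Decoupling of the leading order]\label{TheoDecoupling}
The map $\Pi:\ell\mapsto(\td\ell,\sigma)$ is an $H$-equivariant biholomorphism from $\mathcal P_\g$ onto $\mathcal P_\h\times(\h^\perp)^{m-1}$. It is triangular:
\begin{equation}\label{Triangular}
\td\ell_k=\ell_k^{\h}+\cdots,\qquad
\sigma_{k,\alpha}=\frac{1-\varepsilon^{-k}}{m}\,\Gamma\Big(1-\frac km\Big)\Big(\frac{\alpha(T)}m\Big)^{\frac km-1}\ell_{k,\alpha}+\cdots,
\end{equation}
where the dots are polynomials in $\ell_1,\dots,\ell_{k-1}$ and the branch is fixed by the path of $\mathcal J_{0,\alpha(T)}$. Moreover:
\begin{enumerate}
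\item[(i)] $\Pi$ maps $\cO_\g(Q)$ onto $\cO_\h(Q)\times(\h^\perp)^{m-1}$.
\item[(ii)] A family $\ell\in\cO_\g(Q)$ satisfies \eqref{LocalIso} if and only if $\sigma$ is constant and $\td\ell$ satisfies \eqref{LocalIso} for the Lie algebra $\h$.
\item[(iii)] $\omega_\g=\Pi^*(\omega_\h+\varpi)$.
\end{enumerate}
\end{theorem}

\begin{proof}See Appendix \ref{AppDecoupling}. Point (ii) is the conservation of Stokes matrices under \eqref{ZeroCurv}, and point (iii) comes from Cauchy's theorem in the sectors $\Sigma_j$.\end{proof}

\section{Isospectral Darboux coordinates and associated Hamiltonian system}

\subsection{Darboux coordinates for the irregular parts}

The form $\varpi$ does not have constant coefficients, but its homogeneity allows us to make it canonical by a direct formula.

\begin{definition}[Darboux coordinates at order $m$]\label{DefUV}
Let $S$ be the set of indices $(k,\alpha)$ of Definition \ref{DefStokes} such that either $k<m/2$, or $k=m/2$ and $e_\alpha\in\fn^+$. Write $\partial_{k,\alpha}=\partial/\partial\sigma_{k,\alpha}$ and
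\begin{equation}
E:=\sum_{(k,\alpha)\in S}k\,\sigma_{k,\alpha}\partial_{k,\alpha},\qquad E':=\sum_{(k,\alpha)\notin S}\sigma_{k,\alpha}\partial_{k,\alpha}.
\end{equation}
Let $\varpi^0$ be obtained from $\varpi$ by setting $\sigma_{k,\alpha}=\dd\sigma_{k,\alpha}=0$ for $(k,\alpha)\notin S$. For $(k,\alpha)\in S$ we define
\begin{equation}
u_{k,\alpha}:=\sigma_{k,\alpha},\qquad v_{k,\alpha}:=\varpi(E',\partial_{k,\alpha})+\frac1m\varpi^0(E,\partial_{k,\alpha}).
\end{equation}
\end{definition}

\begin{lemma}\label{LemmaUV}
The map $\sigma\mapsto(u,v)$ is a time-independent triangular polynomial automorphism, and $\varpi=\sum_S\dd v_{k,\alpha}\wedge\dd u_{k,\alpha}$.
\end{lemma}

\begin{proof}
Call a factor $\sigma_{k,\alpha}$ or $\dd\sigma_{k,\alpha}$ heavy if $(k,\alpha)\notin S$. It then has weight at least $m/2$. A monomial of weight $m$ with two heavy factors has no other factor, and both of its roots belong to $\fn^-$. Such a monomial is not invariant under the torus $\exp\ft$, so it does not occur in $\varpi$. Hence $\varpi=\varpi^0+\varpi^1$, where each monomial of $\varpi^1$ has exactly one heavy factor.

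By Theorem \ref{TheoDecoupling}(iii), $\varpi$ is closed and non-degenerate. As $\dd$ preserves the number of heavy factors, $\varpi^0$ and $\varpi^1$ are closed. Cartan's formula gives $m\varpi^0=\dd\,\iota_E\varpi^0$ and $\varpi^1=\dd\,\iota_{E'}\varpi$. These two primitives contain no heavy differential, so $\varpi=\dd\sum_Sv_{k,\alpha}\dd u_{k,\alpha}$.

Finally, $v_{k,\alpha}$ has weight $m-k$ and torus weight $-\alpha$. It is therefore a constant multiple of $\sigma_{m-k,-\alpha}$ plus a polynomial in coordinates of lower weight. The constant is non-zero because $\varpi$ is non-degenerate at $\sigma=0$. Since $(k,\alpha)\mapsto(m-k,-\alpha)$ maps $S$ onto its complement, the map is a triangular automorphism.
\end{proof}

We may now iterate. As $T_m$ is central in $\h_{m-1}$, the polynomial
\begin{equation}\label{Iterate}
\ell^{(m-1)}:=\td\ell-T_m\zeta^{m-1}
\end{equation}
ranges over $\cO_{\h_{m-1}}(Q-T_m\zeta^m/m)$. This translation preserves both \eqref{LocalForm} and \eqref{LocalIso}. We apply Section \ref{SectionStokes} to $\ell^{(m-1)}$, with $(\g,m)$ replaced by $(\h_{m-1},m-1)$ and with a new angle, and we continue until we reach $\ell^{(1)}=T_1$. This produces Stokes coordinates $\boldsymbol\sigma=(\sigma_{k,\alpha})$, indexed by all the pairs with $1\leq k<m_\alpha$. Applying Definition \ref{DefUV} at each step gives coordinates $(\mathbf u,\mathbf v)$. For a generic irregular type only the first step contributes, and $\td\ell=Q'$. For $m\leq1$ the orbit is a point.

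\begin{proposition}[Solution of the local isospectral condition]\label{PropLocal}
The functions $(\mathbf u,\mathbf v)$ are global polynomial coordinates on $\cO_\g(Q)$, with polynomial inverse, and $\omega_\g=\sum\dd v_{k,\alpha}\wedge\dd u_{k,\alpha}$. A family $\ell$ satisfies \eqref{LocalIso} if and only if $(\mathbf u,\mathbf v)$ is constant. Moreover, $J$ is a time-independent polynomial in $(\mathbf u,\mathbf v)$, and
\begin{equation}\label{Moment}
\langle J,Z\rangle=\sum\alpha(Z)\,u_{k,\alpha}v_{k,\alpha}\qquad\text{for all }Z\in\ft .
\end{equation}
\end{proposition}

\begin{proof}
The first two statements follow by induction from Theorem \ref{TheoDecoupling} and Lemma \ref{LemmaUV}. Let $Z\in\h_0$. The flow $b\mapsto e^{\tau Z}be^{-\tau Z}$ covers the conjugation of $\ell$ by $e^{\tau Z}$ and preserves the one-form $\res\langle Q',b^{-1}\dd b\rangle$. On its generator, this one-form equals $\res\langle Q',b^{-1}Zb-Z\rangle=\langle J,Z\rangle$. Hence $\iota_Z\omega_\g=-\dd\langle J,Z\rangle$.

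In the coordinates $\boldsymbol\sigma$, the form $\omega_\g$ is time-independent, and $H_0$ acts through the adjoint action. Also, $J=0$ at $\ell=Q'$, which is the point $\boldsymbol\sigma=0$. So $J$ is a time-independent polynomial. For $Z\in\ft$, the coordinates $u_{k,\alpha}$ and $v_{k,\alpha}$ have torus weights $\alpha$ and $-\alpha$, which gives \eqref{Moment}.
\end{proof}

\subsection{Darboux coordinates at a finite pole}

At a finite pole, write $\h_0^\perp=\mathfrak m^-\oplus\mathfrak m^+$, where $\mathfrak m^\pm$ are the nilradicals of two opposite parabolic subalgebras with Levi factor $\h_0$. Fix $c_0\in G$, and for $x=x^-+x^+\in\h_0^\perp$ put $c(x):=c_0e^{x^-}e^{x^+}$. Then $x\mapsto c(x)H_0$ is a dense chart of $G/H_0$, and these charts cover $G/H_0$ as $c_0$ varies. By Lemma \ref{LemmaBasic}(ii), the class $g_s(X_s)H_0$ depends only on $L_s$. We restrict to the $L_s$ for which this class lies in the chart.

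\begin{lemma}\label{LemmaFinite}
These matrices are parametrized bijectively by $(\ell,x,\rho,\Theta)\in\cO_\g(Q)\times\h_0^\perp\times\h_0^\perp\times\mathcal C_s$ through
\begin{equation}\label{ParamFinite}
L_s=c(x)\left(\ell(\zeta)\frac{d\zeta}{d\lambda}+\frac{\Theta+J+\rho}{\lambda-X_s}\right)c(x)^{-1},\qquad\zeta=\frac1{\lambda-X_s}.
\end{equation}
Define $\xi\in\h_0^\perp$ by $\langle\xi,\dd x\rangle=\langle\Theta+J+\rho,\,c^{-1}\dd c\rangle$. Then $\rho$ is a time-independent polynomial in $(x,\xi,\Theta+J)$, and
\begin{equation}\label{SplitForm}
\omega_s=\omega_\g+\langle\dd\xi\wedge\dd x\rangle+\omega_{\mathcal C_s},
\end{equation}
where $\omega_{\mathcal C_s}=\dd\langle\Theta_s,h^{-1}\dd h\rangle$ is the symplectic form of $\mathcal C_s=\{h\Theta_sh^{-1},\ h\in H_0\}$.
\end{lemma}

\begin{proof}
Write $g_s=c(x)\,b\,h$ with $b\in G_-$ and $h\in H_0$. This gives \eqref{ParamFinite} with $\Theta=h\Theta_sh^{-1}$ and $J+\rho=\res\,bQ'b^{-1}$. For any $Z\in\h_0^\perp$ there is $Y=O(\zeta^{-1})$ with $[Y,Q']=-Z\zeta^{-1}$. Replacing $b$ by $be^Y$ keeps $\ell$ and adds $Z$ to $\rho$, so all values of the parameters occur. Conversely, $L_s$ determines $x$, hence $\ell$ and $J$, hence $\Theta$ and $\rho$.

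The one-form differentiated in \eqref{FiniteForm} equals
\[
\langle\Theta+J+\rho,c^{-1}\dd c\rangle+\res\langle Q',b^{-1}\dd b\rangle+\langle\Theta_s,h^{-1}\dd h\rangle,
\]
which proves \eqref{SplitForm}. The linear map $\dd x\mapsto c^{-1}\dd c\bmod\h_0$ is polynomial in $x$ and everywhere invertible. Its determinant is thus constant, and the definition of $\xi$ can be solved polynomially for $\rho$.
\end{proof}

The adjoint orbit $\mathcal C_s$ does not depend on the times, and it is a point at a generic irregular pole. We equip it with any fixed Darboux chart.

\subsection{Expression of the Hamiltonian system}

Fix $\mathbf t^0\in\mathbb B$, and choose the angles $\phi$ at every pole and every step. Let $(\mathbf q,\mathbf p)$ be the collection of the following conjugate pairs: the $(u_{k,\alpha},v_{k,\alpha})$ at all poles, the $(x_\alpha,\xi_{-\alpha})$ at the finite poles, and the Darboux coordinates of the orbits $\mathcal C_s$.

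\begin{theorem}[Canonical isospectral coordinates]\label{MainTheo}
Let $\g$ be any reductive Lie algebra and $(Q_p)_{p\in\mathcal R}$ any untwisted irregular types. For $\mathbf t$ near $\mathbf t^0$:
\begin{enumerate}
\item[(i)] The coordinates $(\mathbf q,\mathbf p)$ are canonical: $\omega=\sum_i\dd p_i\wedge\dd q_i$.
\item[(ii)] They satisfy the isospectral condition \eqref{IsoCondition}, for all irregular times and all positions of poles.
\item[(iii)] The isomonodromy equations \eqref{Isomono} are equivalent to
\begin{equation}
\mathcal L_\delta[q_i]=\frac{\partial I_\delta}{\partial p_i},\qquad\mathcal L_\delta[p_i]=-\frac{\partial I_\delta}{\partial q_i}.
\end{equation}
\item[(iv)] The Lax matrix is polynomial in the variables $\mathbf u,\mathbf v,x,\xi,\Theta$ of all poles. It is also polynomial in the times $T_1,\dots,T_{m-1}$ of each generic pole.
\end{enumerate}
The coordinates continue analytically, with the same properties, over the universal cover of $\mathbb B$.
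\end{theorem}

\begin{proof}
Points (i) and (iv) follow from Proposition \ref{PropLocal} and Lemma \ref{LemmaFinite}. For the last assertion of (iv), note that $\ell=\Pi^{-1}(Q',\sigma)$ at a generic pole, and use \eqref{Triangular}.

Let us prove (ii). By Lemma \ref{LemmaBasic} we may take $\hat g_{X_s}=c(x)b$ with $[bQ'b^{-1}]_{\geq0}=\ell$, so that $[M_{X_s}]_{X_s,-}=c\,a\,c^{-1}-\delta X_sL_s$. Keep $(\mathbf q,\mathbf p)$ fixed. Then $\delta\ell=\partial_\zeta a$, while $x$, $\Theta$, $J$ and $\rho$ are constant. The matrix \eqref{ParamFinite} depends on $X_s$ only through $\lambda-X_s$, so
\[
\delta L_s=c\,(\partial_\zeta a)\,c^{-1}\frac{d\zeta}{d\lambda}-\delta X_s\,\partial_\lambda L_s=\partial_\lambda[M_{X_s}]_{X_s,-}.
\]
At infinity, $[M_\infty]_{\infty,+}-a$ is independent of $\lambda$, so $\delta L_\infty=\partial_\lambda[M_\infty]_{\infty,+}$. Summing over the poles gives \eqref{IsoCondition}.

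By (ii), equation \eqref{Isomono} says that $(\mathbf q,\mathbf p)$ moves along the vector field $[A_\delta,L]$. We identify this field by the classical argument. Since $\delta Q_p$ commutes with $\Lambda_p$, differentiating \eqref{DefI} gives $\dd I_\delta=-\sum_p\Res_p\langle M_p,\dd L\rangle d\lambda$. The residues of the rational form $\langle A_\delta,\dd L\rangle d\lambda$ add up to zero. Hence
\[
\dd I_\delta=\sum_{p\in\mathcal R}\Res_{\lambda\to p}\langle Y_p,\dd L\rangle d\lambda,\qquad Y_p:=A_\delta-M_p .
\]
Here $Y_{X_s}$ is regular at $X_s$, $Y_\infty=O(\lambda^{-1})$, and $[A_\delta,L]=[Y_p,L]$ at each $p$. Thus $[A_\delta,L]$ is the tangent vector to $\mathcal M_{\mathbf t}$ generated by $(Y_p)$. If a second tangent vector is generated by $(Z_p)$, the value of $\omega$ on the pair is $-\sum_p\Res_p\langle Y_p,[Z_p,L]\rangle d\lambda$. Therefore $\iota_{[A_\delta,L]}\omega=-\dd I_\delta$, which gives (iii).

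Finally, Proposition \ref{PropLocal} trivializes the whole family $\cO_\g(Q)$ near any point of $\mathbb B$. Two such trivializations have the same constant sections, namely the solutions of \eqref{LocalIso}. They therefore differ by a locally constant polynomial automorphism, and this gives the continuation along any path of $\mathbb B$.
\end{proof}

\begin{remark}
The centralizer of $Q_\infty$ acts on $\mathcal M_{\mathbf t}$ by conjugation, and \cite{MA} works modulo this action. By the equivariance of $\Pi$ and by \eqref{ParamFinite}, the action is time-independent in our coordinates. Its moment map, which is built from $J$ at infinity and from the residues of the $L_s$, is time-independent too. The corresponding symplectic reduction can thus be performed once for all times, and the Hamiltonians remain the $I_\delta$.
\end{remark}

\section{Dependence on the irregular times}

\subsection{Changes of local coordinate and closed formulas for $\mathfrak{sl}_2(\C)$}\label{SectionSl2}

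In some directions, \eqref{LocalIso} is solved by a substitution. This is the mechanism behind the times of \cite{GMR}.

\begin{lemma}\label{LemmaReparam}
Fix $\ell^0\in\cO_\g(Q^0)$, and let $w\in\zeta\,\C[[\zeta^{-1}]]$ be a family of series of degree exactly one. Then $\ell:=[\ell^0(w)w']_{\geq0}$ belongs to $\cO_\g(Q)$, where $Q:=[Q^0(w)]_{\geq1}$, and it satisfies \eqref{LocalIso}.
\end{lemma}

\begin{proof}
Write $\ell^0=[b^0(Q^0)'(b^0)^{-1}]_{\geq0}$ and take $b=b^0(w)$. We have $Q'=(Q^0)'(w)w'+O(\zeta^{-1})$ and $\delta Q=(Q^0)'(w)\delta w+O(1)$. Hence $[bQ'b^{-1}]_{\geq0}=\ell$ and $a=[\ell^0(w)\delta w]_{\geq1}$. We conclude with the identity $\delta(\ell^0(w)w')=\partial_\zeta(\ell^0(w)\delta w)$.
\end{proof}

\begin{proposition}[Closed formulas for $\mathfrak{sl}_2(\C)$]\label{PropSl2}
Let $\g=\mathfrak{sl}_2(\C)$ with the trace form, and let $Q=\operatorname{diag}(\tau,-\tau)$ with $\tau=\sum_{k=1}^mt_k\zeta^k/k$ and $t_m\neq0$. Set
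\begin{equation}
w:=(m\tau)^{1/m},\qquad\bar u:=\sum_{k=1}^{m-1}\bar u_kw^{-k},\qquad\bar v:=\sum_{k=1}^{m-1}\bar v_kw^{k-m}.
\end{equation}
Then the formula
\begin{equation}\label{ClosedSl2}
\ell=\left[\tau'\begin{pmatrix}1+\bar u\bar v&-\bar v\\ \bar u(2+\bar u\bar v)&-1-\bar u\bar v\end{pmatrix}\right]_{\geq0}
\end{equation}
defines global coordinates on $\cO_\g(Q)$ which solve \eqref{LocalIso} and satisfy $\omega_\g=\sum_k\dd\bar v_k\wedge\dd\bar u_k$. They may replace $(\mathbf u,\mathbf v)$ in Theorem \ref{MainTheo}.
\end{proposition}

\begin{proof}
Formula \eqref{ClosedSl2} is $[bQ'b^{-1}]_{\geq0}$ for $b=\left(\begin{smallmatrix}1&0\\ \bar u&1\end{smallmatrix}\right)\left(\begin{smallmatrix}1&\bar v/2\\0&1\end{smallmatrix}\right)$. Every element of $G_-$ has this form modulo $O(\zeta^{-m})$, up to a diagonal right factor. The entry $\ell_{1,2}$ determines $\bar v$, and then $\ell_{2,1}$ determines $\bar u$, so we have global coordinates. Since $\tau'd\zeta=w^{m-1}dw$, we get
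\[
\res\langle Q',b^{-1}\dd b\rangle=-\Res_{w\to\infty}\bar v\,\dd\bar u\;w^{m-1}dw=\sum_k\bar v_k\,\dd\bar u_k .
\]
Condition \eqref{LocalIso} follows from Lemma \ref{LemmaReparam} with $Q^0=\operatorname{diag}(1,-1)\zeta^m/m$.
\end{proof}

\begin{remark}
For $1\leq j\leq i\leq m$, the substitution of Lemma \ref{LemmaReparam} has the matrix
\begin{equation}
f_{i,j}:=[\zeta^{m-i}]\,w^{m-j}w'=\frac{m+1-i}{m+1-j}\,[z^{i-j}]\Big(\sum_{l=0}^{m-1}\frac m{m-l}\,t_{m-l}z^l\Big)^{\frac{m+1-j}m}.
\end{equation}
This is a closed form for the coefficients in \cite[Theorems 5.3 and 5.4]{MA}. In the notation used there, one may take $f^{(X_s)}_{i,j}=f_{i,j}$ with $m=r_s-1$. At infinity, one may take $f^{(\infty)}_{i,j}=f_{i+1,j+1}$ and $g^{(\infty)}_{i,j}=f_{i+2,j+2}$, with $m=r_\infty-1$, $t_m=1$ and $t_{m-1}=0$.
\end{remark}

\subsection{A criterion for algebraic isospectral coordinates}

A germ of one variable is elementary, in the sense of Liouville, if it is obtained from rational functions by finitely many algebraic operations, exponentials and logarithms. We call a holomorphic function of the times elementary if its restrictions to affine lines are elementary. Algebraic functions have this property.

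\begin{theorem}[Criterion for algebraic dependence on the times]\label{TheoCriterion}
The following statements are equivalent.
\begin{enumerate}
\item[(a)] At every pole, for every $k$ with $3\leq k\leq m$ and every simple ideal $\fs$ of $\h_k$, the center of $\fs\cap\h_{k-1}$ has dimension at most one.
\item[(b)] In the coordinates of Theorem \ref{MainTheo}, $L$ is an algebraic function of the times.
\item[(c)] On some non-empty open subset of $\bigcup_{\mathbf t}\mathcal M_{\mathbf t}$ there are isospectral coordinates, canonical or not, such that $L$ is an elementary function of the times for each fixed value of the coordinates.
\end{enumerate}
In particular, for $\mathfrak{sl}_d(\C)$ with generic irregular poles, they hold if and only if $d=2$ or all poles of $L\,d\lambda$ have order at most $3$.
\end{theorem}

\begin{proof}See Appendix \ref{AppCriterion}. The obstruction is the integral $\int(z(1-z))^{-1/k}dz$.\end{proof}

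For $\mathfrak{gl}_d(\C)$, condition (a) says that for $k\geq3$ the matrix $T_k$ has at most two distinct eigenvalues on each common eigenspace of $T_{k+1},\dots,T_m$. The first case in which it fails is worked out in Appendix \ref{AppExample}.

\section{Conclusion and outlooks}

We have integrated the Birkhoff connection for all untwisted rational connections. At each pole, the recursion \eqref{Recursion} gives the Stokes coordinates $\boldsymbol\sigma$, which solve the local isospectral condition. A time-independent polynomial map turns them into canonical coordinates, and the Hamiltonians are then the spectral invariants. Theorem \ref{TheoCriterion} explains why algebraic formulas were found in rank $2$ and for poles of low order, and shows that they cannot exist in general. Some questions remain open.

\begin{itemize}
\item At a twisted pole, the analogue of the equation at $\eta=0$ should be of Airy type rather than diagonal. We expect the exponential kernel in \eqref{DefInt} to be replaced by products of its solutions, but we have not carried this out.
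\item Continuation along loops of $\mathbb B$ acts on $\boldsymbol\sigma$ by polynomial symplectic automorphisms. It would be interesting to compare this action with the braiding of Stokes data in \cite{Boalch14}.
\item In rank $2$, the authors of \cite{MA} relate isospectral coordinates to apparent singularities. Extending this relation to higher rank would give the Hamiltonians in the oper gauge.
\end{itemize}

\appendix

\section{Proof of Lemma \ref{LemmaBasic}}\label{AppBasic}

(i) Put $\h=\h_{m-1}$. Any $b\in G_-$ factors, order by order, as $e^Yh$ with $Y\in\zeta^{-1}\h^\perp[[\zeta^{-1}]]$ and $h\in\exp(\zeta^{-1}\h[[\zeta^{-1}]])$. If $Y$ has leading term $Y_k\zeta^{-k}$, the $\h^\perp$-component of $bQ'b^{-1}$ has leading term $[Y_k,T_m]\zeta^{m-1-k}\neq0$. So $\ell\in\h[\zeta]$ forces $Y=O(\zeta^{-m})$, and then $\ell=[hQ'h^{-1}]_{\geq0}$. The other inclusion is clear.

(ii) We argue by induction on $m$, the case $m=0$ being trivial. Since $c$ normalizes $G_-$, the set $c\,\cO_\g(Q)c^{-1}$ is a $G_-$-orbit. Hence $cQ'c^{-1}\in\cO_\g(Q)$. Comparing leading coefficients gives $c\in H_{m-1}$, so $cQ'c^{-1}\in\cO_{\h_{m-1}}(Q)$ by (i). We subtract the central term $T_m\zeta^{m-1}$ and apply the induction hypothesis in $H_{m-1}$.

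(iii) Two choices of $b$ differ by a right factor $e^Y$ with $(e^{\ad Y}-1)Q'=O(\zeta^{-1})$. The leading term of this series is that of $[Y,Q']$, so $[Y,Q']=O(\zeta^{-1})$. This means that $Y_\alpha=O(\zeta^{-m_\alpha})$ whenever $m_\alpha\geq1$. Since $\deg\alpha(\delta Q)\leq m_\alpha$, we get $[Y,\delta Q]=O(1)$, and $a$ is unchanged. The residue of $bQ'b^{-1}$ changes by $\res[Y,Q']\in\h_0^\perp$, so $J$ is unchanged.

(iv) Write $L\,d\lambda=K\,d\zeta$. By the definition of $\mathcal M_{\mathbf t}$, a first conjugation gives $K=Q'+O(\zeta^{-1})$. Suppose that the $\h_0^\perp$-component $K^\perp$ is $O(\zeta^{-j})$ with $j\geq1$. The equation $[Y,Q']=-K^\perp$ has a unique $\h_0^\perp$-valued solution, and $Y=O(\zeta^{-j})$. Then $e^YKe^{-Y}=K-K^\perp+O(\zeta^{-j-1})$. Iterating gives $\hat g_p$, locally holomorphic in $L$.

For two choices $\hat g_1$ and $\hat g_2$, the constant term of $\hat g_1^{-1}\hat g_2$ lies in $H_0$ by (ii). Hence $\hat g_1^{-1}\hat g_2=e^Yh$ with $h\in H_0[[\zeta^{-1}]]$ and $Y\in\zeta^{-1}\h_0^\perp[[\zeta^{-1}]]$. We obtain a series $K=Q'+O(\zeta^{-1})$ such that both $K$ and $e^YKe^{-Y}$ take values in $\h_0$. If $Y\neq0$, the leading term of $e^YKe^{-Y}-K$ is that of $[Y,Q']$, which is non-zero and lies in $\h_0^\perp$. This is impossible, so $Y=0$. \qed

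\section{Proof of Proposition \ref{PropGauge}}\label{AppGauge}

\subsection{The scalar equation}

\begin{lemma}\label{LemmaScalar}
If $\kappa$ is a non-zero eigenvalue of $\ad T$, then $\partial_\mu-\kappa\mu^{m-1}:\cA_j^d\to\cA_j^{d+m-1}$ is bijective, with inverse $\mathcal J_{j,\kappa}$. If $d\leq-1$, then $\partial_\mu:\cA_j^d\to\cA_j^{d-1}$ is bijective, with inverse $\mathcal J_{j,0}$.
\end{lemma}

\begin{proof}
The second statement follows by integrating the expansion along rays. Let $\kappa\neq0$. The operator is injective because $e^{\kappa\mu^m/m}$ grows exponentially on one boundary ray. For $f\in\cA_j^{d+m-1}$, the function $y=\mathcal J_{j,\kappa}[f]$ is entire and satisfies $y'-\kappa\mu^{m-1}y=f$. The corresponding formal equation has a unique solution $\hat y\in\mu^d\C[[\mu^{-m}]]$. It remains to show that $y\sim\hat y$.

The variable $z=\mu^m/m$ maps $\Sigma_j$ onto a closed half-plane. Let $\theta=\pm e^{\ii m\phi}$ be the boundary direction for which $c:=\operatorname{Re}(\kappa\theta)>0$. By Cauchy's theorem, the path in \eqref{DefInt} may be replaced by the half-line $z+\theta\mathbb R_+$, which stays in the half-plane. Fix $N\geq 1$. Let $y_N$ be a long truncation of $\hat y$, multiplied by a smooth function that vanishes near $z=0$ and equals $1$ for $|z|\geq1$. Then
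\[
(y-y_N)(z)=-\int_0^\infty e^{-\kappa\theta\tau}\,r(z+\theta\tau)\,d\tau,\qquad r:=\theta\mu^{1-m}f-(D_\theta-\kappa\theta)y_N,
\]
where $D_\theta$ is the directional derivative along $\theta$. If the truncation is long enough, $r=O(|z|^{-N})$ for $|z|\geq1$. For $|z|\leq1$ we have $r=O(|z|^{1/m-1})$, whose integrals along lines are uniformly bounded. For large $|z|$, the range $\tau\leq|z|/2$ therefore contributes $O(|z|^{-N})$, and the rest contributes $O(e^{-c|z|/2})$. These bounds are locally uniform in the parameters. Hence $y\sim\hat y$. The expansions of the derivatives follow from $y'=\kappa\mu^{m-1}y+f$.
\end{proof}

\subsection{The recursion}

Order $\eta^0$ of \eqref{Gauge} says that $\td\ell$ has leading coefficient $T$. Suppose that the $\Phi_{j,i}$ are known for $i<k$. By \eqref{Rules}, $W_k\in\g\otimes\cA_j^{m-1-k}$. Order $\eta^k$ of \eqref{Gauge} reads
\begin{equation}\label{Orderk}
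\partial_\mu\Phi_{j,k}-\mu^{m-1}[T,\Phi_{j,k}]=W_k-\td\ell_k\mu^{m-1-k}.
\end{equation}
By Lemma \ref{LemmaScalar}, its $\h^\perp$-component has a unique solution with coefficients in $\cA_j^{-k}$. Its $\h$-component has such a solution if and only if the right-hand side has coefficients in $\cA_j^{-k-1}$. This holds exactly when $\td\ell_k$ cancels the term $\mu^{m-1-k}$ in the expansion of $W_k^\h$, and the solution is then unique. This proves existence, uniqueness and \eqref{Recursion}. Homogeneity follows by induction.

The same argument applies to formal series. It does not involve $j$, and it only divides by integers and by the non-zero $\alpha(T)$. So $\td\ell$ and $\hat F$ are independent of $j$ and rational in $T$.

\subsection{Symmetry and triangularity of the Stokes matrices}

The function $F_j(\varepsilon^{-1}\mu,\varepsilon^{-1}\eta)$ solves \eqref{Gauge} and has the required behavior in $\Sigma_{j+2}$. By uniqueness it equals $F_{j+2}$, which gives \eqref{Symmetry}.

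By \eqref{Gauge}, $F_0^{-1}F_1$ is killed by the derivation $\partial_\mu-\ad\td\ell^{\,\eta}$, and hence so is its logarithm $K$. Moreover $K\to0$ along $R_0$, since $F_0$ and $F_1$ have the same expansion there. The decomposition $\g=\fn^+\oplus(\h\oplus\fn^-)$ is stable under $\ad\h$, so the second component of $K$ has the same two properties. If it were non-zero, its lowest coefficient in $\eta$ would be $e^{\mu^m\ad T/m}Z$ with $0\neq Z\in\h\oplus\fn^-$, which does not tend to zero along $R_0$. So $K$ takes values in $\fn^+$, in particular at $\mu=0$. The same argument along $R_1$ shows that $\log(F_1^{-1}F_2)$ takes values in $\fn^-$. \qed

\section{Proof of Theorem \ref{TheoDecoupling}}\label{AppDecoupling}

\subsection{Invertibility of $\Pi$ and image of the orbit}

Equivariance follows from the uniqueness in Proposition \ref{PropGauge}. Modulo polynomials in $\ell_1,\dots,\ell_{k-1}$, we have $W_k=\ell_k\mu^{m-1-k}$. Hence $\td\ell_k=\ell_k^\h+\cdots$ and, by \eqref{Difference},
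\[
\sigma_{k,\alpha}=(\varepsilon^{-k}-1)\,\Phi_{0,k}(0)_\alpha+\cdots=(1-\varepsilon^{-k})\,\ell_{k,\alpha}\int_0^\infty e^{-\alpha(T)\nu^m/m}\nu^{m-1-k}d\nu+\cdots .
\]
This is \eqref{Triangular}. The diagonal coefficients do not vanish, so $\Pi$ is a biholomorphism, and its inverse is polynomial for fixed $T$.

We say that $X=\sum_{k=0}^{m-1}\eta^kX_k$ has \emph{order} $d$ if the entries of $X_k$ lie in $\cA_j^{d-k}$. Its \emph{symbol} is then $\sum_kc_k\zeta^{d-k}$, taken modulo $O(\zeta^{d-m})$, where $c_k$ is the coefficient of $\mu^{d-k}$ in the expansion of $X_k$. Symbols are multiplicative, and $X$ has order $d-m$ if and only if its symbol vanishes.

The matrix $F_j$ has order $0$. Its symbol is represented by $f\in G_-$, the exponential of the symbol of $\log F_j$. The matrices $\ell^\eta$ and $\td\ell^{\,\eta}$ have order $m-1$ and symbols $\ell$ and $\td\ell$, whereas $F_j^{-1}\partial_\mu F_j$ has order $-1$. Taking symbols in \eqref{Gauge} gives
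\begin{equation}\label{Symbol}
\ell=[f\td\ell f^{-1}]_{\geq0}.
\end{equation}
So $\ell$ and $\td\ell$ lie in the same $G_-$-orbit, and (i) follows from Lemma \ref{LemmaBasic}(i). In the rest of this appendix we write $\td\ell=[hQ'h^{-1}]_{\geq0}$ with $h\in\exp(\zeta^{-1}\h[[\zeta^{-1}]])$. We take $b=fh$ and set $\td a=[h\,\delta Q\,h^{-1}]_{\geq1}$.

\subsection{Conservation of the Stokes coordinates}

Let $\ell\in\cO_\g(Q)$, and let $\delta$ denote here the derivative along the tangent vector $\partial_\zeta a$ to $\mathcal P_\g$ at $\ell$. Since $\Pi$ is a biholomorphism, (ii) will follow once we show that $\delta\td\ell=\partial_\zeta\td a$ and $\delta\sigma=0$. Set
\[
N:=F_j^{-1}a^\eta F_j-F_j^{-1}\delta F_j-\td a^\eta,\qquad D:=\delta\td\ell-\partial_\zeta\td a=\sum_{k=1}^{m-1}D_k\zeta^{m-1-k},\quad D_k\in\h .
\]
The matrices $F_j^{-1}a^\eta F_j$ and $\td a^\eta$ have order $m$. They have the same symbol, since $f^{-1}af=\td a+O(1)$, and they agree at $\eta=0$. Hence $N=\sum_{k\geq1}\eta^kN_k$ with $N_k\in\g\otimes\cA_j^{-k}$.

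Equation \eqref{ZeroCurv} holds by our choice of $\delta$. By gauge covariance, it also holds for the pair $(\td\ell^{\,\eta},\td a^\eta+N)$. Lemma \ref{LemmaKey} for $\h$ gives $[\td\ell^{\,\eta},\td a^\eta]=0$, so
\[
\partial_\mu N-[\td\ell^{\,\eta},N]=\sum_{k=1}^{m-1}\eta^kD_k\mu^{m-1-k}.
\]
Suppose that $N_i=0$ for $i<k$. Then $\partial_\mu N_k-\mu^{m-1}[T,N_k]=D_k\mu^{m-1-k}$. The $\h^\perp$-component of $N_k$ vanishes by Lemma \ref{LemmaScalar}. In the $\h$-component, the left-hand side is $O(\mu^{-k-1})$ and the right-hand side is a polynomial. Both are therefore zero, and $N_k=0$ because it tends to zero at infinity.

By induction, $D=0$ and $N=0$. The latter reads $\delta F_j=a^\eta F_j-F_j\td a^\eta$. Since $a^\eta$ and $\td a^\eta$ vanish at $\mu=0$, we get $\delta U_j=0$ for all $j$, and so $\delta\sigma=0$.

\subsection{Computation of the symplectic form}\label{AppSymp}

The times are now fixed. We first compute $\omega_\g-\omega_\h$ in terms of $f$. We have $\dd b\,b^{-1}=\dd f\,f^{-1}+f(\dd h\,h^{-1})f^{-1}$. Modulo $O(\zeta^{-1})$, we also have $f^{-1}\dd\ell\,f=\dd\td\ell+[f^{-1}\dd f,\td\ell]$ and $\dd\td\ell=[\dd h\,h^{-1},\td\ell]$. Substituting in \eqref{LocalForm} and using the invariance of $\langle\cdot,\cdot\rangle$, we obtain
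\begin{equation}\label{DeRham}
\omega_\g-\omega_\h=-\tfrac12\,\Omega,\qquad\Omega:=[\zeta^{-1}]\left(\langle\dd\ell\wedge\dd f\,f^{-1}\rangle+\langle\dd\td\ell\wedge f^{-1}\dd f\rangle\right).
\end{equation}

For $X$ and $Y$ divisible by $\eta$ and known modulo $\eta^m$, put $\langle X,Y\rangle_m:=[\eta^m]\langle X,Y\rangle$. This pairing is symmetric and invariant under $G(\C[\eta]/(\eta^m))$. Let $\td\Psi$ solve $\partial_\mu\td\Psi=\td\ell^{\,\eta}\td\Psi$ with $\td\Psi(0)=1$. Since $T$ is central in $\h$ and $\eta$ is nilpotent, $\td\Xi:=\dd\td\Psi\,\td\Psi^{-1}$ is polynomial in $\mu$. By \eqref{Gauge}, $\Psi_j:=F_j\td\Psi$ solves $\partial_\mu\Psi_j=\ell^\eta\Psi_j$. Set
\[
\Xi_j:=\dd\Psi_j\,\Psi_j^{-1}=\dd F_j\,F_j^{-1}+F_j\td\Xi F_j^{-1},\qquad\varphi_j:=\langle\dd\ell^\eta\wedge\Xi_j\rangle_m .
\]
These forms are entire in $\mu$, and their expansions $\hat\Xi$ and $\hat\varphi$ in $\Sigma_j$ do not depend on $j$. From $\partial_\mu\Xi_j=\dd\ell^\eta+[\ell^\eta,\Xi_j]$ we get
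\[
\partial_\mu\langle\Xi_j\wedge\Xi_{j+1}\rangle_m=\varphi_{j+1}-\varphi_j .
\]
Moreover, $\langle\Xi_j\wedge\Xi_{j+1}\rangle_m=\langle\Xi_j\wedge(\Xi_{j+1}-\Xi_j)\rangle_m$ tends to zero along $R_j$. We integrate along the rays, apply Cauchy's theorem to $\varphi_j$ on $\Sigma_j\cap\{|\mu|\leq r\}$, and let $r\to\infty$. This gives
\begin{equation}\label{Cauchy}
\sum_{j=0}^{2m-1}\langle\dd U_j\,U_j^{-1}\wedge\dd U_{j+1}\,U_{j+1}^{-1}\rangle_m=-\sum_{j=0}^{2m-1}\int_{R_j}(\varphi_{j+1}-\varphi_j)\,d\mu=2\pi\ii\,[\mu^{-1}]\hat\varphi .
\end{equation}

Let $\chi:=\hat F^{-1}\dd\hat F$ and $\nabla:=\partial_\mu-\ad\td\ell^{\,\eta}$. Differentiating \eqref{Gauge} gives $\hat F^{-1}\dd\ell^\eta\,\hat F=\dd\td\ell^{\,\eta}+\nabla\chi$, and we have $\nabla\td\Xi=\dd\td\ell^{\,\eta}$. Hence
\[
\hat\varphi=\langle\dd\ell^\eta\wedge\dd\hat F\,\hat F^{-1}\rangle_m+\langle\dd\td\ell^{\,\eta}\wedge\chi\rangle_m+\langle\dd\td\ell^{\,\eta}\wedge\td\Xi\rangle_m+\partial_\mu\langle\chi\wedge\td\Xi\rangle_m .
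\]
The third term is a polynomial and the fourth is a derivative, so neither contains $\mu^{-1}$. In the first two terms, a coefficient proportional to $\mu^{m-1-k}$ is paired with a series in $\mu^{k-m}\C[[\mu^{-m}]]$. Only the symbol of $\hat F$ therefore contributes to $\mu^{-1}$, and $[\mu^{-1}]\hat\varphi=\Omega$.

By \eqref{Symmetry} and $\varepsilon^m=1$, the terms on the left of \eqref{Cauchy} depend only on the parity of $j$. By \eqref{DefVarpi}, their sum is $-4\pi\ii\,\varpi$. Thus $\varpi=-\frac12\Omega$, and (iii) follows from \eqref{DeRham}. \qed

\section{Proof of Theorem \ref{TheoCriterion}}\label{AppCriterion}

It is clear that (b) implies (c).

\subsection{Condition (a) implies (b)}

The maps $\Pi$ are triangular and $\td\ell$ is rational in the times. It is thus enough to show that, at each step $k$, the Stokes coordinates are given on the orbit by triangular polynomials whose coefficients are algebraic in $T_k$. For $k=2$ this follows from \eqref{Triangular}, in which the dots are then absent.

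Let $k\geq3$. By uniqueness in Proposition \ref{PropGauge}, the construction splits over the center and the simple ideals $\fs$ of $\h_k$. The component of $T_k$ in $\fs$ lies in the center of $\fs\cap\h_{k-1}$. If this component is zero, $\fs$ contributes no coordinate. Otherwise, by (a), it equals $c^kT^0$, where $T^0$ is its value at $\mathbf t^0$ and $c$ is an algebraic function of $T_k$ close to $1$. Lemma \ref{LemmaReparam} with $w=c\zeta$ and Theorem \ref{TheoDecoupling}(ii), both applied in $\fs$, show that $\ell(\zeta)$ and $c^{-1}\ell(\zeta/c)$ have the same Stokes coordinates. The second polynomial has the fixed leading coefficient $T^0$. So these coordinates are polynomials in the $\ell_i$ and $c^{-1}$ with constant coefficients, and they remain triangular.

\subsection{Condition (c) implies (a)}

Assume that (c) holds and that (a) fails for some pole, some $k\geq3$ and some ideal $\fs$. By (c), the solutions of \eqref{IsoCondition} whose initial values lie in a certain open subset of a fiber $\mathcal M_{\mathbf t^0}$ are elementary. By Theorem \ref{MainTheo}, $x$ is constant along these solutions, so the irregular part $\ell$ is elementary. The polynomial $\ell^{(k)}$ obtained by iterating \eqref{Iterate} is rational in $\ell$ and in the times, so it is elementary too. By Theorem \ref{TheoDecoupling}, it solves \eqref{LocalIso} and its initial values fill an open subset of its orbit. We may therefore assume that $k=m$, and we put $T=T_m$ and $\h=\h_{m-1}$.

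Choose a base of roots of $\fs$ for which $\fs\cap\h$ is a standard Levi subalgebra. At least two simple roots are not roots of $\h$. Choose two of them at minimal distance in the Dynkin diagram. Let $\beta$ be one of the two, and let $\alpha$ be the sum of all the other simple roots on the path that joins them, including the second endpoint. Then $\alpha$, $\beta$ and $\gamma:=\alpha+\beta$ are roots, and $\alpha$ and $\beta$ are linearly independent on the center of $\h$. In particular $m_\alpha=m_\beta=m_\gamma=m$. We move $T$ along a line on which $\gamma(T)$ is constant and $z:=\alpha(T)/\gamma(T)$ is not, and we keep all the other times fixed.

Write $\ell_0=T$. Condition \eqref{LocalIso} gives $a=\sum_{i=0}^{m-1}\delta\ell_i\,\zeta^{m-i}/(m-i)$. Since $[\ell,a]=O(\zeta^{m-1})$ and $m\geq3$, the coefficients of $\zeta^{2m-2}$ and $\zeta^{2m-3}$ in $[\ell,a]$ vanish:
\begin{equation}\label{LowOrders}
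\frac{[T,\delta\ell_1]}{m-1}+\frac{[\ell_1,\delta T]}m=0,\qquad
\frac{[T,\delta\ell_2]}{m-2}+\frac{[\ell_1,\delta\ell_1]}{m-1}+\frac{[\ell_2,\delta T]}m=0 .
\end{equation}
On the orbit we have $\ell_1^\h=T_{m-1}$. For each root $\nu$ with $m_\nu=m$, the first equation gives $\ell_{1,\nu}=c_\nu\,\nu(T)^{1-1/m}$ with $c_\nu$ constant. By \eqref{Triangular}, the vector $(c_\nu)$ ranges over an open set. The $\gamma$-component of the second equation is
\[
\delta\ell_{2,\gamma}=-\frac{m-2}{(m-1)\gamma(T)}\,[\ell_1,\delta\ell_1]_\gamma .
\]
Hence $\ell_{2,\gamma}(z)-\ell_{2,\gamma}(z^0)$ is a polynomial of degree at most two in the $c_\nu$. Write $[e_\alpha,e_\beta]=C_{\alpha,\beta}\,e_\gamma$, where $C_{\alpha,\beta}\neq0$. The coefficient of $c_\alpha c_\beta$ in this polynomial is
\begin{equation}\label{Beta}
\frac{m-2}m\,C_{\alpha,\beta}\,\gamma(T)^{1-\frac2m}\int_{z^0}^z\frac{dy}{(y(1-y))^{1/m}}
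\end{equation}
for a suitable choice of branches. By interpolation in the $c_\nu$, this coefficient is a finite linear combination of values of the polynomial. It is therefore elementary.

Chebyshev's theorem \cite{Cheb} states that, for rational $r$ and $r'$, the integral $\int y^r(1-y)^{r'}dy$ is elementary if and only if one of $r$, $r'$ and $r+r'$ is an integer. In \eqref{Beta} we have $r=r'=-1/m$ with $m\geq3$, which is a contradiction. \qed

\section{Example of a generic pole of order four}\label{AppExample}

Let $m=3$, let $T=T_3$ be regular, and let $\g$ be arbitrary. In this case a system equivalent to $(\mathbf u,\mathbf v)$ can be written with a single transcendental function. We have $\ell=T\zeta^2+\ell_1\zeta+\ell_2$. Set $y_\gamma:=-\ell_{1,\gamma}/\gamma(T)$ and $Y:=\sum y_\gamma e_\gamma$. Taking $b=e^{Y/\zeta}e^{Y_2/\zeta^2}$ with $Y_2\in\ft^\perp$, we find
\begin{equation}\label{ExamplePotential}
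\res\langle Q',b^{-1}\dd b\rangle=-\left\langle\ell_2-\tfrac12[Y,T_2]-\tfrac13[Y,[Y,T]],\,\dd Y\right\rangle .
\end{equation}
Choose cube roots with $(-\gamma(T))^{1/3}=-\gamma(T)^{1/3}$. For roots with $\alpha+\beta=\gamma$, put $z=\alpha(T)/\gamma(T)$, let $z^0$ be its value at $\mathbf t^0$, and define
\begin{equation}
\chi_{\alpha,\beta}:=(z(1-z))^{1/3}\left(\frac{1-2z^0}{(z^0(1-z^0))^{1/3}}-\int_{z^0}^z\frac{dy}{(y(1-y))^{1/3}}\right).
\end{equation}
The integral is elliptic. Consider the functions
\begin{equation}
\begin{aligned}
\bar u_\gamma&:=\gamma(T)^{1/3}\,y_\gamma,\\
\bar v_{-\gamma}&:=\gamma(T)^{-1/3}\Big(\ell_{2,\gamma}+\frac{\gamma(T_2)}2\,y_\gamma+\frac{\gamma(T)}3\sum_{\{\alpha,\beta\},\ \alpha+\beta=\gamma}C_{\alpha,\beta}\,\chi_{\alpha,\beta}\,y_\alpha y_\beta\Big),
\end{aligned}
\end{equation}
where the sum runs over unordered pairs. Equations \eqref{LowOrders} hold for every deformation $\delta$. The first one says that $\delta\bar u_\gamma=0$. The second one gives
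\[
\delta\Big(\gamma(T)^{-1/3}\big(\ell_{2,\gamma}+\tfrac12\gamma(T_2)y_\gamma\big)\Big)=\frac{\gamma(T)^{2/3}}3\sum_{\{\alpha,\beta\}}C_{\alpha,\beta}\,y_\alpha y_\beta\,\delta z .
\]
Since $\gamma(T)^{2/3}(z(1-z))^{1/3}y_\alpha y_\beta$ is a constant multiple of $\bar u_\alpha\bar u_\beta$, we obtain $\delta\bar v_{-\gamma}=0$. By Proposition \ref{PropLocal}, the $\bar u_\gamma$ and $\bar v_\gamma$ are thus time-independent functions of $(\mathbf u,\mathbf v)$. At $\mathbf t^0$ we have $\chi_{\alpha,\beta}=1-2z^0$, and \eqref{ExamplePotential} equals $\sum_\gamma\bar v_\gamma\,\dd\bar u_\gamma$. Hence $(\bar u_\gamma,\bar v_\gamma)$ are canonical coordinates solving \eqref{LocalIso} for all times.

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{99}
\bibitem{Ala} M. Alameddine, \emph{A twisted $\mathfrak{sl}_2(\C)$ isomonodromic-isospectral correspondence}, arXiv:2507.06668.
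\bibitem{BHH} M. Bertola, J. Harnad, J. Hurtubise, \emph{Hamiltonian structure of rational isomonodromic deformation systems}, J. Math. Phys. 64 (2023), arXiv:2212.06880.
\bibitem{BT} M. Bertola, S. Tarricone, \emph{Stokes manifolds and cluster algebras}, arXiv:2104.13784.
\bibitem{Boalch01} P. Boalch, \emph{Symplectic manifolds and isomonodromic deformations}, Adv. Math. 163 (2001).
\bibitem{Boalch14} P. Boalch, \emph{Geometry and braiding of Stokes data; fission and wild character varieties}, Ann. of Math. 179 (2014).
\bibitem{BTL} T. Bridgeland, V. Toledano Laredo, \emph{Stokes factors and multilogarithms}, arXiv:1006.4623.
\bibitem{Cheb} P. L. Chebyshev, \emph{Sur l'int\'egration des diff\'erentielles irrationnelles}, J. Math. Pures Appl. 18 (1853).
\bibitem{GMR} I. Gaiur, M. Mazzocco, V. Rubtsov, \emph{Isomonodromic deformations: confluence, reduction and quantisation}, Comm. Math. Phys. 400 (2023), arXiv:2106.13760.
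\bibitem{HY} K. Hiroe, D. Yamakawa, \emph{Moduli spaces of meromorphic connections and quiver varieties}, Adv. Math. 266 (2014).
\bibitem{JMU} M. Jimbo, T. Miwa, K. Ueno, \emph{Monodromy preserving deformation of linear ordinary differential equations with rational coefficients I}, Physica D 2 (1981).
\bibitem{Krichever} I. Krichever, \emph{Isomonodromy equations on algebraic curves, canonical transformations and Whitham equations}, Mosc. Math. J. 2 (2002).
\bibitem{MA} O. Marchal, M. Alameddine, \emph{Isomonodromic and isospectral deformations of meromorphic connections: the $\mathfrak{sl}_2(\C)$ case}, arXiv:2306.07378.
\bibitem{MM} M. Mazzocco, M. Y. Mo, \emph{The Hamiltonian structure of the second Painlev\'e hierarchy}, Nonlinearity 20 (2007).
\bibitem{Sun} J. Sun, \emph{Irregular modules, quantum isomonodromy, and the irregular KZ-BPZ correspondence}, arXiv:2612.06809.
\bibitem{Woodhouse} N. M. J. Woodhouse, \emph{The symplectic and twistor geometry of the general isomonodromic deformation problem}, J. Geom. Phys. 39 (2001), arXiv:nlin/0007024.
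\bibitem{Yam17} D. Yamakawa, \emph{Tau functions and Hamiltonians of isomonodromic deformations}, Josai Math. Monogr. 10 (2017).
\bibitem{Yam19} D. Yamakawa, \emph{Fundamental two-forms for isomonodromic deformations}, J. Integrable Syst. 4 (2019).
\end{thebibliography}

\end{document}
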